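\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{strategy}{Strategy}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\avg}{avg}

\title{Sharp bounds for the irreducibility of enumerable betting strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barmpalias and Liu constructed a real that is not Martin-L\"of random, although no kastergale and no muchgale succeeds on it. We determine how compressible such a real can be. For a computable nondecreasing function $h$, there is one with $K(x\uhr n)\le n-h(n)+O(1)$ for all $n$ if and only if $\sum_n (h(n)/n)^2<\infty$. If compression is required only infinitely often, its largest possible order is $\sqrt{n\log\log n}$. Both upper bounds are enforced by single-sided left-c.e.\ supermartingales. In particular, these succeed on all reals of effective Hausdorff dimension less than $1$, which answers a question of Barmpalias and Liu. We also give a counterexample to their conjecture on natural classes of supermartingales, as they formulate it.
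\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gambler facing a sequence of coin tosses decides in each round which outcome to back and how much to stake. We can restrict the gambler by fixing the favored outcome in advance, or by closing the table in certain rounds. For computable strategies neither restriction changes the set of sequences that can be beaten \cite{BFL,Muchnik}. For enumerable strategies both do \cite{BL,Muchnik}. The present paper measures the difference:
\begin{center}
\emph{how much regularity can a sequence hide from all restricted enumerable strategies?}
\end{center}

\medskip\noindent\textbf{The dimension question.}
A \emph{supermartingale} is a function $M:2^{<\omega}\to[0,\infty)$ with $2M(\sigma)\ge M(\sigma0)+M(\sigma1)$ for all $\sigma$. It is \emph{left-c.e.} if its values are uniformly computably approximable from below. It \emph{succeeds} on a real $x\in2^\omega$ if $\sup_nM(x\uhr n)=\infty$. A real is \emph{1-random} if no left-c.e.\ supermartingale succeeds on it.

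\begin{definition}[Restricted strategies, following \cite{BL}]
Let $M$ be a left-c.e.\ supermartingale.
\begin{itemize}
\item $M$ is a \emph{kastergale} if there is a partial computable $p$ with values in $\{0,1\}$ such that $M(\sigma a)\ge M(\sigma(1-a))$ when $p(\sigma)\!\downarrow=a$, and $M(\sigma0)=M(\sigma1)$ when $p(\sigma)\!\uparrow$.
\item $M$ is \emph{$a$-sided}, or \emph{single-sided}, if $p$ can be taken to be the constant $a$.
\item $M$ is a \emph{muchgale} of period $l$ if, for some $i<l$, we have $M(\sigma)\ge\max\{M(\sigma0),M(\sigma1)\}$ whenever $|\sigma|\equiv i\pmod l$.
\end{itemize}
We call $M$ \emph{restricted} if it is a kastergale or a muchgale.
\end{definition}

Barmpalias and Liu \cite{BL} proved that there is a non-1-random real on which no restricted supermartingale succeeds, settling questions of Kastermans and Hitchcock. Their theorem gives no rate for the \emph{deficiency}
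\[
D(\sigma)=|\sigma|-K(\sigma)
\]
of the initial segments of this real, where $K$ is prefix-free complexity. They asked \cite[\S5]{BL} whether a real on which no single-sided left-c.e.\ supermartingale, or no kastergale, succeeds can have effective Hausdorff dimension less than $1$. Recall that this dimension is $\dim x=\liminf_nK(x\uhr n)/n$ \cite{Mayordomo}.

\subsection{Our contribution}
Our main result identifies the rates of deficiency that can be maintained at every length.

\begin{theorem}[Exact criterion]\label{thA}
For a computable nondecreasing $h:\omega\to\omega$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\sum_{n\ge1}(h(n)/n)^2<\infty$.
\item There is a real $x$ with $K(x\uhr n)\le n-h(n)+O(1)$ on which no kastergale and no muchgale succeeds.
\item There is a real $x$ with $K(x\uhr n)\le n-h(n)+O(1)$ on which no single-sided left-c.e.\ supermartingale succeeds.
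\end{enumerate}
The implication {\rm(i)$\Rightarrow$(ii)} holds without the computability of $h$.
\end{theorem}

Thus $\sqrt n/\log n$ is attainable and $\sqrt{n/\log n}$ is not. Any unbounded $h$ satisfying (i) recovers the theorem of \cite{BL}.

Along a subsequence the deficiency can be larger. Let $S(\sigma)$ be the number of $1$s in $\sigma$ minus the number of $0$s.

\begin{theorem}[Iterated logarithm]\label{thB}\
\begin{enumerate}[\rm(a)]
\item If no single-sided left-c.e.\ supermartingale succeeds on $x$, then
\[
\limsup_n\frac{D(x\uhr n)+|S(x\uhr n)|}{\sqrt{2n\ln\ln n}}\le1 .
\]
\item There is a real $x$ on which no kastergale and no muchgale succeeds, with
\[
\limsup_n\frac{D(x\uhr n)}{\sqrt{2n\ln\ln n}}>0 .
\]
\end{enumerate}
\end{theorem}

Part (a) already answers the dimension question negatively, for both classes. The success is even exponentially fast.

\begin{theorem}[Dimension]\label{thC}
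If $\dim x<1$, then some single-sided left-c.e.\ supermartingale $M$ satisfies $\limsup_n\frac1n\log M(x\uhr n)>0$.
\end{theorem}

A class \emph{defines 1-randomness} if every non-1-random real is beaten by one of its members. It is conjectured in \cite{BL} that a natural class of left-c.e.\ supermartingales can do this only if one of its members does it alone. The conditions that make up naturalness are recalled in \S\ref{secclass}.

\begin{theorem}\label{thD}
There is a natural class of left-c.e.\ supermartingales that defines 1-randomness, although none of its members succeeds on all non-1-random reals.
\end{theorem}

\subsection{Previous work}
Barmpalias, Fang and Lewis-Pye \cite{BFL} showed that single-sided strategies succeed on all reals of dimension less than $1/2$, and that $1/2$ is optimal for effective mixtures of computable single-sided martingales. By Theorem \ref{thC}, the threshold for left-c.e.\ supermartingales is $1$ instead. For strategies that bet only in even or only in odd rounds, irreducibility is due to Muchnik \cite{Muchnik}. It occurs even at packing dimension at most $\log\sqrt3$, as shown in \cite{BL2}, where the dimension question is repeated.

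Three ideas in \S\ref{secgame} come from \cite{BL}: nesting finite games, using variance to stop strategies from cooperating, and splitting into cases according to whether a kastergale has declared its side. What we add is a division of the capital into a fixed baseline and small increments. The variance of the baseline alone determines the rate, and the resulting constants do not depend on the number of strategies.

The recursion in Lemma \ref{lemtest} computes an upper expectation for the interval forecast $[1/2,1]$, in the sense of de Cooman and De Bock \cite{CB}. Square roots of capital and square-summability criteria go back to Kakutani \cite{Kakutani} and, in algorithmic randomness, to Vovk \cite{Vovk}. The proof of Theorem \ref{thD} uses Ku\v cera's device of iterating one level of a universal test \cite{Kucera}.

\subsection{Organization}
The upper bounds, including Theorem \ref{thC}, are proved in \S\ref{secupper}. In \S\ref{secdefeat} we construct the reals of Theorems \ref{thA} and \ref{thB} from one finite lemma, which is proved in \S\ref{secgame}. Theorem \ref{thD} is proved in \S\ref{secclass}.

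\subsection{Notation}
We write $\emptyset$ for the empty string, $\preceq$ for the prefix relation and $2^n$ for the set of strings of length $n$. For a set $U$ of strings, $[U]$ is the set of reals with a prefix in $U$, and $\mu(U)$ is its uniform measure. Outside \S\ref{secupper}, expectations and variances refer to the uniform measure. A function on $2^n$ is extended to each shorter string $\rho$ by averaging over the extensions of $\rho$. The base of $\log$ is $2$. For standard facts on $K$ see \cite{DH}.

\section{Winning with single-sided supermartingales}\label{secupper}

For $R\subseteq2^{<\omega}$, let $P_R$ be the law of the following random sequence. After a string in $R$ the next bit is forced to be $1$. After any other string it is a fair coin toss. Put $P^*(U)=\sup_RP_R([U])$.

\begin{lemma}\label{lemtest}
Let $(U_r)$ be uniformly c.e.\ sets of strings, and let $(a_r)$ be a computable sequence of positive reals with $\sum_ra_rP^*(U_r)<\infty$. Then there is a $0$-sided left-c.e.\ supermartingale $M$ such that
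\[
M(\sigma)\ge\sum\{a_r:\sigma\text{ has a prefix in }U_r\}.
\]
\end{lemma}

\begin{proof}
Let $U$ be finite. For $\sigma$ longer than all members of $U$, let $v(\sigma)$ be $1$ if $\sigma$ has a prefix in $U$, and $0$ otherwise. Extend $v$ backwards by
\[
v(\sigma)=\max\Big\{\frac{v(\sigma0)+v(\sigma1)}2,\ v(\sigma1)\Big\}.
\]
Then $v(\emptyset)=P_R([U])$, where $R$ is the set of strings at which the second term is the larger one. Define
\[
M_U(\emptyset)=v(\emptyset),\qquad M_U(\sigma0)=\max\{v(\sigma0),v(\sigma1)\},\qquad M_U(\sigma1)=v(\sigma1).
\]
We have $M_U\ge v$ and $M_U(\sigma0)+M_U(\sigma1)=2v(\sigma)$. So $M_U$ is a $0$-sided supermartingale that equals $1$ on the extensions of members of $U$. It is monotone in $U$. For c.e.\ $U$, let $M_U$ be the limit along an enumeration, so that $M_U(\emptyset)\le P^*(U)$. Take $M=\sum_ra_rM_{U_r}$.
\end{proof}

Such a measure $P_R$ is likely to produce deficiency only by forcing bits, and each forced bit increases $S$. Let $f(\sigma)$ be the number of proper prefixes of $\sigma$ in $R$, and let $X=S-f$. Under $P_R$, the process $X(x\uhr n)$ is a martingale in the probabilistic sense, with increments in $\{-1,0,1\}$.

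\begin{lemma}\label{lemforce}
For all $R$, all $n\ge1$ and all $q,t\ge0$,
\begin{align}
P_R\big(\exists m:\ D(x\uhr m)\ge f(x\uhr m)+q\big)&\le2^{-q},\label{eqkraft}\\
P^*\big(\{\sigma:|\sigma|\le n,\ D(\sigma)-S(\sigma)\ge q+t\}\big)&\le2^{-q}+e^{-t^2/(2n)}.\label{eqtail}
\end{align}
\end{lemma}

\begin{proof}
If $D(\sigma)\ge f(\sigma)+q$, then $P_R([\sigma])\le2^{f(\sigma)-|\sigma|}\le2^{-K(\sigma)-q}$. Kraft's inequality gives \eqref{eqkraft}. Outside the event in \eqref{eqkraft}, $D-S\ge q+t$ implies $X<-t$. So \eqref{eqtail} follows from the maximal form of the Azuma--Hoeffding inequality.
\end{proof}

Both lemmas have mirror images, with $0$s forced, $-S$ in place of $S$, and a $1$-sided supermartingale. Note also that $D$ is approximable from below.

\begin{proof}[Proof of Theorem \ref{thB}(a)]
Fix a rational $a>1$. For $i\ge2$ let
\[
U_i=\big\{\sigma:|\sigma|\le a^{i+1},\ D(\sigma)-S(\sigma)>i+\sqrt{2a^{i+2}\ln i}\,\big\}.
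\]
By \eqref{eqtail}, $P^*(U_i)\le2^{-i}+i^{-a}$. By Lemma \ref{lemtest}, $x\in[U_i]$ for only finitely many $i$. For $a^i\le n\le a^{i+1}$, the threshold in $U_i$ is at most $(a+o(1))\sqrt{2n\ln\ln n}$. The mirror argument bounds $D+S$ in the same way. Let $a$ tend to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
There is a rational $s\in(0,1)$ with $D(x\uhr n)>2sn$ for infinitely many $n$. By symmetry we may assume that $S(x\uhr n)\le0$ for infinitely many of these. Let $U_n=\{\sigma\in2^n:D(\sigma)-S(\sigma)>2sn\}$. Then $P^*(U_n)\le2^{-sn}+e^{-s^2n/2}$, so Lemma \ref{lemtest} applies with $a_n=2^{s^2n/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}, {\rm(iii)$\Rightarrow$(i)}]
Suppose that (i) fails and that $D(x\uhr n)\ge h(n)-q_0$ for all $n$, where $q_0\in\omega$. Put
\[
\alpha_i=\frac{h(2^i)}{2^i},\qquad H_r=\sum_{i\le r}\alpha_i^22^i,\qquad T_r(\sigma)=\sum_{i\le r}\alpha_iS(\sigma\uhr2^i).
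\]
Since $h$ is nondecreasing, $H_r\to\infty$ by Cauchy condensation. Also $\sum_{i\le r}\alpha_i\le\sqrt{2H_r}$ by Cauchy--Schwarz. Given $q\in\omega$, compute an $r$ with $H_r\ge24\cdot2^q$ and $(q+q_0)\sqrt{2H_r}\le H_r/2$. Let $U_q$ be the c.e.\ set of strings $\sigma$ of length $2^r$ such that $T_r(\sigma)\le0$ and $D(\sigma\uhr2^i)\ge h(2^i)-q_0$ for all $i\le r$.

Fix $R$. A real $y\in[U_q]$ outside the event in \eqref{eqkraft} has $f(y\uhr2^i)\ge h(2^i)-q_0-q$ for all $i\le r$. Hence
\[
\sum_{i\le r}\alpha_iX(y\uhr2^i)\le-H_r+(q+q_0)\sqrt{2H_r}\le-H_r/2 .
\]
Under $P_R$, the sum on the left has second moment at most
\[
\sum_{i,j\le r}\alpha_i\alpha_j2^{\min(i,j)}=\sum_{i,j\le r}(\alpha_i2^{i/2})(\alpha_j2^{j/2})\,2^{-|i-j|/2}\le6H_r .
\]
By Chebyshev's inequality, $P^*(U_q)\le2^{-q}+24/H_r\le2^{1-q}$. For each $q$, the real $x$ is covered by $U_q$ or by its mirror image, according to the sign of $T_r$. One of the two cases occurs infinitely often, so by Lemma \ref{lemtest} a single-sided left-c.e.\ supermartingale succeeds on $x$.
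\end{proof}

The implication (ii)$\Rightarrow$(iii) is trivial.

\section{Defeating kastergales and muchgales}\label{secdefeat}

We handle finitely many strategies at a time, through the square roots of their capital.

\begin{definition}[Teams]
A \emph{$k$-team} is a tuple $F=(F_j)_{j\in J}$ with $|J|\le k$, where each $F_j=\sqrt{M_j}$ for a positive restricted supermartingale $M_j$, and each muchgale among them has period at most $k$. Its \emph{potential} is $\Psi=\sum_jF_j$. A \emph{code} for $F$ consists of $k$ and, for each $j$, an index for $M_j$ together with either an index for its side function $p_j$ or its pair $(l,i)$. We write $K(\tau\mid F)$ for complexity conditional on a given code.
\end{definition}

Each $F_j$ is itself a restricted supermartingale, with the same $p_j$ or $(l,i)$. So $\Psi$ is a supermartingale, and every string can be extended to any length without increasing $\Psi$. We call this \emph{padding}. The \emph{shift} $\rho\mapsto F(\sigma\rho)$ is again a $k$-team, with a code computable from $\sigma$ and a code for $F$. So lemmas stated at the empty string apply above any string.

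The finite lemma says that we can either lower the potential, or gain deficiency at a controlled cost.

\begin{lemma}[Main lemma]\label{lemmain}
There are absolute constants $c\in(0,1)$ and $C\ge1$, and numbers $n_k$, with the following property. Let $F$ be a $k$-team with $\Psi\ge1$ everywhere, let $r\ge1$, and let $n\ge\max\{n_k,\Psi(\emptyset)\}$. Then some $\tau\in2^{rn}$ satisfies one of the following:
\begin{itemize}
\item \emph{(drop)} $\Psi(\tau)\le e^{-r/n}\,\Psi(\emptyset)$;
\item \emph{(gain)} $\Psi(\tau)\le e^{Cr/n}\,\Psi(\emptyset)$ and $K(\tau\mid F)\le rn-cr+O(\log rn)$.
\end{itemize}
The implied constant is absolute.
\end{lemma}

The argument has the following ingredients.
\begin{enumerate}[1.]
\item \emph{Baseline.} If the potential cannot be lowered much, the capital of the team has a lower bound with small variance (Lemma \ref{lembase}).
\item \emph{Marking.} On top of this baseline, a small increment on $3/4$ of the strings forces more than $3/4$ of that increment at the root (Lemma \ref{lemmark}).
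\item \emph{Nesting.} Repetition amplifies this advantage and gives Lemma \ref{lemmain}.
\item \emph{Using the drops.} For Theorem \ref{thA}, each drop pays for a more expensive attempt (Lemma \ref{lemall}). For Theorem \ref{thB}, the absence of a drop lets us subtract the baseline (Lemma \ref{lemio}).
\end{enumerate}
We first prove the theorems from Lemma \ref{lemmain}.

\subsection{Baselines and admissions}\label{secprep}
Let $\theta>0$ be rational. A \emph{baseline of height $\theta$} on $2^n$ assigns to each $\tau\in2^n$ a rational vector $B(\tau)$ with $0\le B_j(\tau)<F_j(\tau)$ and $\sum_jB_j(\tau)=\theta$. If $\Psi>\theta$ throughout $2^n$, a baseline exists and can be found by search. Its extension by averaging satisfies $B_j<F_j$ on all strings of length at most $n$.

\begin{lemma}\label{lembase}
A baseline of height $\theta$ satisfies $\sum_j\sqrt{\Var B_j}\le\sqrt{\Psi(\emptyset)^2-\theta^2}$, where the variances are taken on $2^n$.
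\end{lemma}

\begin{proof}
Let $e_j=\E B_j$ and $s_j=(\E B_j^2)^{1/2}$. Since $F_j^2$ is a supermartingale, $e_j\le s_j\le F_j(\emptyset)$. Also $\sum_je_j=\theta$. Apply Cauchy--Schwarz to $\sum_j\sqrt{(s_j-e_j)(s_j+e_j)}$.
\end{proof}

The usual savings trick preserves our restrictions.

\begin{lemma}\label{lemsave}
For every restricted $M$ there is a restricted $M'$ such that $M'(x\uhr n)\to\infty$ whenever $M$ succeeds on $x$.
\end{lemma}

\begin{proof}
Let $M^{(q)}(\sigma)=4^q$ if $M(\rho)>4^q$ for some $\rho\preceq\sigma$, and $M^{(q)}(\sigma)=M(\sigma)$ otherwise. In the first case both successors of $\sigma$ have value $4^q$. In the second case $M^{(q)}(\sigma a)=\min\{M(\sigma a),4^q\}$. So the $M^{(q)}$ are uniformly left-c.e.\ supermartingales with the same restriction as $M$, and $M^{(q)}(\emptyset)\le M(\emptyset)$. Take $M'=\sum_q2^{-q}M^{(q)}$.
\end{proof}

Fix a list $M_1,M_2,\dots$, not necessarily effective, of all positive restricted supermartingales with $M_e(\emptyset)\le1$. By Lemma \ref{lemsave}, applied with a small multiple of $1+M'$, it suffices to build $x$ so that no $M_e$ tends to infinity along $x$.

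Both constructions define $x\uhr2^i$ for successive $i$. They start with the team whose only member is the constant $1$, so $\Psi\ge1$ always. To \emph{admit} $M_e$ at a string of length $N$ is to add $2^{-N}\sqrt{M_e}$ to the team. This raises the potential at that string by at most $2^{-N/2}$. Admissions take place at distinct lengths $N=2^i\ge8$, so together they add less than $1/4$. If every $M_e$ is eventually admitted and the current potential at $x\uhr2^i$ is always at most $3$, then no restricted supermartingale succeeds on $x$.

\subsection{Deficiency at every length}

\begin{lemma}\label{lemall}
There are an absolute constant $C'$ and numbers $N_k$ with the following property. Let $F$ be a $k$-team with $\Psi\ge1$ and $\Psi(\emptyset)\le3$. Let $N\ge N_k$ and $N^{1/4}\le d\le\sqrt{N/C'}$. Then some $\tau\in2^N$ satisfies
\[
\Psi(\tau)\le e^{C'd^2/N}\Psi(\emptyset)\qquad\text{and}\qquad K(\tau\mid F)\le N-d .
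\]
\end{lemma}

\begin{proof}
Put $\beta=1+1/C$, $\kappa=1-\beta^{-1/2}$ and $C'=18C/(c^2\kappa)$. Define
\[
r=\lceil2d/c\rceil,\qquad m_0=\lfloor\kappa N/r\rfloor,\qquad m_{a+1}=\lceil m_a/\beta\rceil,\qquad u_a=r/m_a .
\]
Then $u_{a+1}\le\beta u_a$, and for large $N$ we have $Cu_0\le2Cr^2/(\kappa N)\le C'd^2/N\le1$.

We make successive attempts. Attempt $a$ starts from a string $\sigma_a$ such that
\begin{equation}\label{eqattempt}
\Psi(\sigma_a)\le e^{C(u_0-u_a)}\Psi(\emptyset),
\end{equation}
with $\sigma_0=\emptyset$. Since $1\le\Psi(\sigma_a)$ and $\Psi(\emptyset)\le3$, inequality \eqref{eqattempt} gives $u_a\le u_0+\ln3\le3$. Hence $m_a\ge r/3\ge N^{1/4}/3$. For large $N$ it follows that $m_{a+1}\le m_a/\sqrt\beta$, and that Lemma \ref{lemmain} applies above $\sigma_a$ with parameters $r$ and $m_a$.

If it gives a drop, call the resulting string $\sigma_{a+1}$. Then \eqref{eqattempt} persists, because $Cu_{a+1}\le(C+1)u_a$. The $m_a$ cannot decrease forever, so some attempt gives a gain. The resulting string has potential at most $e^{Cu_0}\Psi(\emptyset)$ and length at most $rm_0/\kappa\le N$. Pad it to a string $\tau$ of length $N$.

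To describe $\tau$, give the parameters and the position of the last attempt, the bits outside that attempt literally, and the short description of the bits inside it. This takes $N-cr+O(\log N)\le N-d$ bits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}, {\rm(i)$\Rightarrow$(ii)}]
Let $d_i=h(2^{i+2})+\lceil2^{i/4}\rceil$. By (i) and monotonicity, $\sum_id_i^2/2^i<\infty$. Choose $i_0\ge3$ with $2^{i_0}\ge N_1$ and $\sum_{i\ge i_0}C'd_i^2/2^i\le\ln2$, and choose $x\uhr2^{i_0}$ arbitrarily. At stage $i\ge i_0$, obtain $x\uhr2^{i+1}$ by applying Lemma \ref{lemall} above $x\uhr2^i$, with $N=2^i$ and $d=d_i$.

Admit $M_e$ at the start of stage $i_e$, where $i_0<i_1<i_2<\cdots$. We choose $i_e$ so large that the enlarged team is a $k$-team with $2^{i_e}\ge N_k$ and has a code of complexity at most $i_e$. This is possible because the code depends on $i_e$ only through $O(\log i_e)$ bits. The potential never exceeds $\frac54\cdot2<3$, so no restricted supermartingale succeeds on $x$.

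The construction gives
\[
K(x\uhr2^{i+1})\le K(x\uhr2^i)+2^i-d_i+O(i).
\]
Since $d_i\ge2^{i/4}$, it follows that $K(x\uhr2^i)\le2^i+O(1)$. For $2^{i+1}\le n<2^{i+2}$ we therefore have
\[
K(x\uhr n)\le n-d_i+O(i)\le n-h(n)+O(1).\qedhere
\]
\end{proof}

\subsection{Deficiency at infinitely many lengths}
To exceed $\sqrt N$ we must use Lemma \ref{lemmain} with $r/n$ large, and a gain then multiplies the potential by a large factor. We arrange that this factor applies only to the small excess of the capital over a baseline.

\begin{lemma}\label{lemio}
There is an absolute constant $c'>0$ such that, for each $k$ and all sufficiently large $i$, the following holds with $N=2^i$. If $F$ is a $k$-team with $\Psi\ge1$ and $\Psi(\emptyset)\le3$, then some $\tau\in2^N$ satisfies one of the following:
\begin{enumerate}[\rm(a)]
\item $\Psi(\tau)\le\Psi(\emptyset)-1/i$;
\item $\Psi(\tau)\le\Psi(\emptyset)+i^{-1/9}$ and $K(\tau\mid F)\le N-c'\sqrt{N\ln i}$.
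\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails for every $\tau$. Choose a multiple $\theta$ of $1/i$ with $1/i\le\Psi(\emptyset)-\theta\le2/i$. Search for a baseline $B$ of height $\theta$ on $2^N$. Let $Z(\tau)=\|B(\tau)-B(\emptyset)\|_2^2$ on $2^N$, extended by averaging, and let $\eta=1/\lfloor i^{1/4}\rfloor$. By Lemma \ref{lembase},
\[
Z(\emptyset)\le12/i\le\eta^3\le\eta^2/2 .
\]

For a string $\rho$, let $\rho^*$ be its shortest prefix that has length $N$ or satisfies $Z>\eta^2/2$. If there is none, let $\rho^*=\rho$. Since $Z$ at most doubles in one step, $Z(\rho^*)\le\eta^2$. By Jensen's inequality, $|B_j(\rho^*)-B_j(\emptyset)|\le\eta$. So the functions
\[
G_j(\rho)=1+\frac{F_j(\rho^*)-B_j(\emptyset)}{\eta},\qquad G_*(\rho)=1+\frac{Z(\rho^*)}{\eta^3}
\]
are positive. Each $G_j$ is a left-c.e.\ supermartingale with the same restriction as $F_j$. The function $G_*$ is a computable rational-valued martingale, hence a kastergale. All have initial value at most $2$, since $F_j(\emptyset)-B_j(\emptyset)\le2/i$. Their square roots form a $(k+1)$-team $F'$, whose potential satisfies $\Psi'\ge1$ and $\Psi'(\emptyset)\le\sqrt2(k+1)$. A code for $F'$ is computable from $i$, $\theta$ and a code for $F$.

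Let $u=(\ln i)/(32C)$, $r=\lceil\sqrt{Nu}\,\rceil$ and $n=\lfloor N/r\rfloor$. For large $i$ we have $u\le r/n\le2u$. Apply Lemma \ref{lemmain} to $F'$. A drop would give $\Psi'<1$, so we get a gain. Padding with respect to $\Psi'$ gives $\tau\in2^N$ such that
\[
G_j(\tau),\,G_*(\tau)\le2(k+1)^2i^{1/8}\qquad\text{and}\qquad K(\tau\mid F)\le N-cr+O(\log N).
\]
Since $\eta\,i^{1/8}\to0$, the bound on $G_*$ gives $Z(\tau^*)\le\eta^2/2$. Hence $\tau^*=\tau$, and
\[
\Psi(\tau)\le\sum_j\big(B_j(\emptyset)+\eta G_j(\tau)\big)\le\theta+2k(k+1)^2\eta\,i^{1/8}\le\Psi(\emptyset)+i^{-1/9}.
\]
So (b) holds with $c'=c/(2\sqrt{32C})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(b)]
Start with any string of length $8$, and do the following for $e=1,2,\dots$. Admit $M_e$. Pad to a length $2^i$ so large that Lemma \ref{lemio} applies, the team has a code of complexity at most $i$, and $i^{-1/9}\le2^{-e}$. Then double the length repeatedly by Lemma \ref{lemio}, until (b) occurs. This must happen, because $\Psi\ge1$ and $\sum1/i$ diverges.

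The potential never exceeds $1+\frac14+\sum_e2^{-e}<3$, so no restricted supermartingale succeeds on the resulting real $x$. Whenever (b) occurs at $N=2^i$, we have $D(x\uhr2N)\ge c'\sqrt{N\ln i}-O(i)$. The upper limit in the theorem is therefore at least $c'/2$.
\end{proof}

\section{The marking game}\label{secgame}

As in \cite{BL}, a player named Alice enumerates strings, and the team must raise its capital on them. Lemma \ref{lemmain} will follow from the next statement. Put
\[
\gamma=0.755,\qquad\eta=1/300,\qquad C_0=192/\eta^2 .
\]

\begin{lemma}[Marking]\label{lemmark}
For each $k$ there is $n'_k$ with the following property. Given a code for a $k$-team, rationals $0<\eps\le\theta$, and $n\ge\max\{n'_k,C_0\theta/\eps\}$, Alice can uniformly enumerate a set $A\subseteq2^n$ with $\mu(A)\le3/4$ such that
\begin{equation}\label{eqmark}
\Psi>\theta\text{ on }2^n\ \text{ and }\ \Psi>\theta+\eps\text{ on }A
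\quad\Longrightarrow\quad\Psi(\emptyset)>\theta+\gamma\eps .
\end{equation}
\end{lemma}

The bound on $\mu(A)$ is unconditional. Averaging alone would give \eqref{eqmark} with $\mu(A)$ in place of $\gamma$, so the point is that $\gamma>3/4$.

\subsection{Nesting}
Fix $\ell$ with $(3/4)^\ell\le\gamma^\ell/16$. Put $g=\gamma^\ell$ and $C_1=2\ell C_0/g$.

\begin{claim}\label{clnest}
Lemma \ref{lemmark} also holds with $2\ell n'_k$, $C_1$, $g/16$ and $g$ in place of $n'_k$, $C_0$, $3/4$ and $\gamma$.
\end{claim}

\begin{proof}
Divide the $n$ positions into $\ell$ consecutive segments, each of length at least $n/(2\ell)$. In segment $a=1,\dots,\ell$, above each preceding string, apply Lemma \ref{lemmark} with $\theta$ and $\gamma^{\ell-a}\eps$. Let $A$ consist of the strings all of whose segments are enumerated. Then $\mu(A)\le(3/4)^\ell\le g/16$.

Assume the hypotheses of \eqref{eqmark}. Since $\Psi$ is a supermartingale, $\Psi>\theta$ at all lengths up to $n$. By downward induction on $a$, every string made of $a$ enumerated segments has $\Psi>\theta+\gamma^{\ell-a}\eps$. The case $a=0$ is the claim.
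\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmain} from Claim \ref{clnest}]
Let $n_k\ge\max\{2\ell n'_k,2C_1\}$ and $\delta=C_1/n\le1/2$. Let $\theta_0$ be the least multiple of $1/n$ that is at least $\Psi(\emptyset)$. Then $\theta_0\le e^{1/n}\Psi(\emptyset)$, and $\theta_0$ can be described in $O(\log n)$ bits. For $v\in2^r$ define
\[
\theta_{i+1}=\theta_i\,\frac{1+v(i)\delta}{1+g\delta}\qquad(i<r).
\]
Let $E_v$ be the set of concatenations $\tau_0\cdots\tau_{r-1}$ of strings of length $n$ with the following property. Whenever $v(i)=1$, the string $\tau_i$ belongs to the set enumerated by Claim \ref{clnest} above $\tau_0\cdots\tau_{i-1}$, with $\theta=\theta_i/(1+g\delta)$ and $\eps=\delta\theta$. Writing $s(v)$ for the number of $1$s in $v$, we have $\mu(E_v)\le(g/16)^{s(v)}$.

Since $\theta+g\eps=\theta_i$, the contrapositive of the claim lets us choose $v(i)$ and $\tau_i$ successively so that $\Psi(\tau_0\cdots\tau_i)\le\theta_{i+1}$. We obtain $v$ and $\tau\in E_v$ with
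\[
\Psi(\tau)\le\theta_r\le\theta_0\exp\big(\delta s(v)-\tfrac34g\delta r\big).
\]
If $s(v)\le gr/2$, this is a drop, because $gC_1\ge8$. Otherwise $\Psi(\tau)\le e^{(C_1+1)r/n}\Psi(\emptyset)$, and $\tau$ lies in the union of the $E_v$ with $s(v)>gr/2$. This union is c.e.\ uniformly in $r,n,\theta_0$ and the code. Its measure is at most
\[
16^{-gr/2}\sum_{v\in2^r}g^{s(v)}=2^{-2gr}(1+g)^r\le2^{-gr/2}.
\]
So we have a gain, with $c=g/2$ and $C=C_1+1$.
\end{proof}

The rest of this section proves Lemma \ref{lemmark}. Compute integers $m\ge2$ and $L$ such that
\[
k2^{-\lfloor m/k\rfloor}\le1/800\qquad\text{and}\qquad L>5k^22^m/\eta^2,
\]
and put $n'_k=2(L+1)m$. In particular $2^{-m}\le1/800$.

\subsection{Choosing the levels}
Alice first searches for a baseline $B$ of height $\theta$ on $2^n$. For $|\rho|<n$ let
\[
\Delta(\rho)=\|B(\rho0)-B(\rho)\|_1=\|B(\rho1)-B(\rho)\|_1,
\]
and call $\rho$ \emph{flat} if $\Delta(\rho)\le\eta\eps$. Next she searches for an integer $t\in[m,n-Lm]$ such that
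\begin{equation}\label{eqflat}
\frac1L\sum_{w<L}\mu\big(\{\rho\in2^{t+wm}:\rho\text{ is not flat}\}\big)\le\frac14 .
\end{equation}
If either search fails, $A$ stays empty.

\begin{claim}\label{clflat}
If $\Psi>\theta$ on $2^n$ and $\Psi(\emptyset)\le\theta+\eps$, then both searches succeed.
\end{claim}

\begin{proof}
The baseline exists. The increments of each $B_j$ at different levels are orthogonal, so Cauchy--Schwarz and Lemma \ref{lembase} give
\[
\sum_{i<n}\E_{\rho\in2^i}\Delta(\rho)\le\sqrt n\sum_j\sqrt{\Var B_j}\le\sqrt{3n\theta\eps}.
\]
There are at least $n/2$ choices of $t$. So for each $w$, the average over $t$ of $\E_{\rho\in2^{t+wm}}\Delta(\rho)$ is at most $\sqrt{12\theta\eps/n}\le\eta\eps/4$. By Markov's inequality, \eqref{eqflat} holds on average over $t$, and hence for some $t$.
\end{proof}

We call the strings of length $t+wm$, for $w<L$, \emph{junctions}.

\subsection{The strategy}
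To \emph{mark} $\tau\in2^n$, Alice enumerates $\tau$ into $A$ and waits until she finds a rational vector $Y(\tau)\ge0$ such that
\[
\|Y(\tau)\|_1=1\qquad\text{and}\qquad B_j(\tau)+\eps Y_j(\tau)<F_j(\tau)\ \text{ for all }j .
\]
The wait ends if $\Psi(\tau)>\theta+\eps$. Until a vector is found, $Y(\tau)=0$. At each moment we extend $Y$ by averaging and put $V=B+\eps Y$. Then $V_j<F_j$ at all strings of length at most $n$. Moreover $\|Y(\rho)\|_1$ is the proportion of the extensions of $\rho$ whose marking is complete.

Let $J_1$ be the set of members coded as muchgales. Consider a junction $\rho$ and $j\in J_1$. At least $\lfloor m/k\rfloor$ of the $m$ rounds following $\rho$ are closed to $F_j$. Fixing the outcomes of these rounds partitions $2^m$ into subcubes. By induction over the rounds, $F_j(\rho)$ is at least the average of $F_j(\rho\alpha)$ over $\alpha$ in any one of these subcubes. Alice chooses a subcube $Q_j$ on which the average of $B_j(\rho\alpha)$ is at least $B_j(\rho)$. Their union $Q$ has $\mu(Q)\le1/800\le\eta$.

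For the other members, which are kastergales, we use the following consequence of the definition:
\begin{equation}\label{eqsafe}
F_j(\rho)\ge F_j(\rho a)\quad\text{unless}\quad p_j(\rho)\!\downarrow=a .
\end{equation}

\begin{strategy}
Alice \emph{processes} the strings of length $t$ one after another. A string of length $t+Lm$ is processed by marking its extensions in $2^n$ one at a time. A junction $\rho$ is processed in four phases. Each phase processes certain strings $\rho\alpha$, $\alpha\in2^m$, one at a time, omitting those already processed. Each quantity $\Gamma_a$ below is evaluated at the end of its phase.
\begin{enumerate}[1.]
\item Process $\rho\alpha$ for $\alpha\in Q$. Put
\[
\Gamma_1=\sum_{j\in J_1}\Big(\avg_{\alpha\in Q_j}V_j(\rho\alpha)-V_j(\rho)\Big).
\]
\item Process $\rho\alpha$ for $\alpha\succeq00$. For each $j\notin J_1$, wait until $F_j(\rho)>V_j(\rho0)$ or $p_j(\rho)\!\downarrow=0$ is observed. Put $j$ into $J_2$ or $J_3$ respectively, according to which is observed first. (These two sets depend on $\rho$. By \eqref{eqsafe}, the wait ends.) Put
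\[
\Gamma_2=\sum_{j\in J_2}\big(V_j(\rho0)-V_j(\rho)\big).
\]
\item Process $\rho\alpha$ for $\alpha\succeq1$. Put
\[
\Gamma_3=\sum_{j\in J_3}\big(V_j(\rho1)-V_j(\rho)\big).
\]
\item Process the remaining $\rho\alpha$.
\end{enumerate}
After phase $a\le3$, Alice \emph{exits} $\rho$ if $\Gamma_a\ge\eps/40$ and the total measure skipped so far is less than $1/4$. An exit finishes the processing of $\rho$. The extensions of the unprocessed $\rho\alpha$ are then \emph{skipped} and are never marked.
\end{strategy}

At the end of phase $a\le3$ we have
\begin{equation}\label{eqadv}
\Psi(\rho)\ge\|V(\rho)\|_1+\Gamma_a .
\end{equation}
Indeed, $F_j(\rho)\ge V_j(\rho)$ for every $j$. For $j\in J_a$, the value $F_j(\rho)$ is also at least the first term in the $j$th summand of $\Gamma_a$. This follows from the subcube inequality when $a=1$, from the observation when $a=2$, and from \eqref{eqsafe} when $a=3$.

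\subsection{Verification}
We show that the team can prevent an exit only by creating variance in $Y$, and that it cannot do so often.

\begin{claim}\label{clvar}
Suppose that a flat junction $\rho$ has been finished, that the total measure skipped is less than $1/4$, and that $\|Y(\rho)\|_1\ge1/2$. Then $|Y_j(\rho\alpha)-Y_j(\rho)|>\eta/k$ for some $j$ and some $\alpha\in2^m$.
\end{claim}

\begin{proof}
Let $y=Y(\rho)$ be the final value. If Alice exited $\rho$, then some $\alpha\succeq01$ outside $Q$ was never processed. For it $Y(\rho\alpha)=0$, while some $y_j\ge1/(2k)$, and we are done.

Otherwise $\Gamma_1,\Gamma_2,\Gamma_3<\eps/40$. Suppose that the conclusion fails, and write $z_a=\sum_{j\in J_a}y_j$. Each $Y(\rho\alpha)$ is zero before $\rho\alpha$ is processed. Afterwards it has norm at most $1$ and is within $\eta/k$ of $y$ in each coordinate.

After phase 1 we have $\|Y(\rho)\|_1\le\mu(Q)\le\eta$. By the choice of the $Q_j$,
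\[
\Gamma_1/\eps\ge z_1-2\eta .
\]
After phase 2 we have $\sum_{j\in J_2}Y_j(\rho0)\ge(z_2-\eta)/2$ and $\|Y(\rho1)\|_1\le2\eta$. Since $\rho$ is flat and $Y(\rho0)-Y(\rho)=\frac12(Y(\rho0)-Y(\rho1))$,
\[
\Gamma_2/\eps\ge-\eta+\tfrac12\Big(\frac{z_2-\eta}2-2\eta\Big)\ge\frac{z_2}4-3\eta .
\]
After phase 3 we have $\sum_{j\in J_3}Y_j(\rho1)\ge z_3-\eta$ and $\sum_{j\in J_3}Y_j(\rho0)\le(z_3+\eta)/2+2\eta$. So
\[
\Gamma_3/\eps\ge-\eta+\tfrac12\Big(z_3-\eta-\frac{z_3+\eta}2-2\eta\Big)\ge\frac{z_3}4-3\eta .
\]
As $z_1+z_2+z_3\ge1/2$, some $z_a$ is at least $1/6$. Then $\Gamma_a/\eps\ge\frac1{24}-\frac1{100}>\frac1{40}$, a contradiction.
\end{proof}

\begin{claim}\label{clcost}
At all times $\mu(A)\le3/4$.
\end{claim}

\begin{proof}
Suppose that $\mu(A)>3/4$ at some moment, and consider $Y$ at that moment. The measure skipped is less than $1/4$. At most one marking is incomplete, so $\|Y(\emptyset)\|_1\ge0.74$. Since $\|Y\|_1\le1$ everywhere, at each junction level the strings with $\|Y(\rho)\|_1\ge1/2$ have measure at least $0.48$. All of them have been started. At most one of them is unfinished, and its measure is at most $2^{-m}$.

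By \eqref{eqflat}, the junctions to which Claim \ref{clvar} applies have measure at least $0.48-2^{-m}-0.25>1/5$, on average over the $L$ levels. Therefore
\[
\sum_{w<L}\ \E_{\rho\in2^{t+wm}}\ \avg_{\alpha\in2^m}\|Y(\rho\alpha)-Y(\rho)\|_2^2\ \ge\ \frac L5\cdot2^{-m}\,\frac{\eta^2}{k^2}\ >\ 1 .
\]
By orthogonality, the left side is at most $\E_{\tau\in2^n}\|Y(\tau)\|_2^2\le1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmark}]
It remains to prove \eqref{eqmark}. Assume its hypotheses. We may also assume that $\Psi(\emptyset)\le\theta+\eps$, since otherwise we are done. By Claim \ref{clflat} the searches succeed. Every wait ends, so the strategy terminates.

Let $s$ be the total measure skipped. By Claim \ref{clcost}, $s\ge1/4$. Each exit skips measure at most $2^{-m}$, so the exit rule gives $s<1/4+1/800$.

Every processed string $\rho$ satisfies
\[
\Psi(\rho)\ge\|V(\rho)\|_1+\frac\eps{40}\big(1-\|Y(\rho)\|_1\big).
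\]
At length $t+Lm$ this holds because $\|Y(\rho)\|_1=1$. At an exited junction it follows from \eqref{eqadv}. At any other junction it follows by averaging the inequalities for the strings $\rho\alpha$. Averaging over $2^t$ now gives
\[
\Psi(\emptyset)\ge\theta+\eps(1-s)+\frac{\eps s}{40}>\theta+\eps\Big(\frac34-\frac1{800}+\frac1{160}\Big)=\theta+\gamma\eps .\qedhere
\]
\end{proof}

\section{Natural classes of left-c.e.\ supermartingales}\label{secclass}

In \cite[\S4]{BL}, a class is presented by a set $\MM$ of finite sequences $(M[0],\dots,M[t])$ of supermartingales. Its members are the limits of the computable infinite sequences whose initial segments all lie in $\MM$. The natural classes considered there are given by increasing unions of sets that are uniformly $\Pi^0_1$, consist of pointwise nondecreasing sequences, and are closed under
\begin{itemize}
\item passing to subsequences,
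\item multiplication by positive constants, and
\item the shifts $M(\cdot)\mapsto M(\rho\,\cdot)$.
\end{itemize}
A single set with these properties is enough for our example.

\begin{proof}[Proof of Theorem \ref{thD}]
For $a<2$, let $\MM^a$ consist of the nondecreasing finite sequences of supermartingales all of whose terms satisfy
\begin{equation}\label{eqrun}
M(\sigma a^n)\le2M(\sigma)\qquad\text{for all }\sigma\text{ and }n .
\end{equation}
Then $\MM=\MM^0\cup\MM^1$ has all the listed properties. If all initial segments of an infinite sequence lie in $\MM$, then they all lie in the same $\MM^a$. The limit satisfies \eqref{eqrun}, so it fails on the non-1-random real $a^\omega$.

Every real has infinitely many $0$s or infinitely many $1$s. So it suffices to find, for each $a$, a member of the class that succeeds on all non-1-random reals with infinitely many bits $1-a$. Take a prefix-free c.e.\ set $U$ with $\mu(U)\le1/2$ such that $[U]$ contains all non-1-random reals. The set of words
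\[
W=\{\rho\,a^n(1-a):\rho\in U,\ n\ge0\}
\]
is c.e.\ and prefix-free, and $\mu(W)\le1/2$. Tails of non-1-random reals are non-1-random, so each real in question is an infinite concatenation of words from $W$. Hence the martingale
\[
M(\sigma)=2+\sum_{r\ge1}\mu\big([W^r]\bigm|[\sigma]\big)
\]
succeeds on it, where $W^r$ is the set of concatenations of $r$ words.

If $\sigma$ begins with exactly $r$ complete words, then
\[
r+2\le M(\sigma)\le r+2+\sum_{s\ge0}\mu(W)^s\le r+4 .
\]
Appending $a^n$ completes no further word, so \eqref{eqrun} holds. The same argument applies when $W$ is replaced by its finite part enumerated by stage $t$. This gives a computable nondecreasing approximation to $M$ whose initial segments lie in $\MM^a$.
\end{proof}

In this example each of the two martingales is needed only for countably many reals. So a version of the conjecture that disregards a suitably small set of reals may still hold.

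\section{Conclusion}

Restricted enumerable strategies do not define 1-randomness, but the reals they miss have deficiency of about $\sqrt n$ at most. The computable rates attainable at every length are exactly those in Theorem \ref{thA}, and the largest order attainable infinitely often is $\sqrt{n\log\log n}$. Neither threshold changes when single-sided supermartingales are replaced by all kastergales and muchgales.

Two questions remain. First, Theorem \ref{thB} determines the order of the largest deficiency but not the constant. By Khinchin's law of the iterated logarithm, the bound $1$ in part (a) is exact for $D+|S|$. For $D$ alone we only know that the best constant lies in $(0,1]$. Second, the strategies of Lemma \ref{lemtest} discard capital, and we do not know whether this can be avoided:
\begin{center}
\emph{does some single-sided left-c.e.\ martingale succeed on each real\\ of effective Hausdorff dimension less than $1$?}
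\end{center}

\end{document}
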